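\documentclass[11pt]{article}

\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\title{A Short Proof That $K_t$-Minor-Free Graphs\\ Are $O(t\sqrt{\log\log t})$-Colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lin, and independently Liu and Luo, showed that $O(t\sqrt{\log\log t})$ colors suffice for every $K_t$-minor-free graph. Their proofs, and those of the stronger bounds found since, depend on the long argument by which Delcourt and Postle reduce the problem to small graphs. We give a short proof that does not assume this reduction. We measure a vertex set by the number of induced trees needed to cover it, rather than by its size. A triangle count and a lemma based on Menger's theorem then replace the density increment, the separability theorem and the theory of woven graphs.
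\end{abstract}

\section{Introduction}

We consider only finite graphs without loops or parallel edges. As usual, $\chi(G)$ is the chromatic number of $G$, and $G$ is \emph{$K_t$-minor-free} if the complete graph $K_t$ cannot be obtained from a subgraph of $G$ by contracting edges. The study of colorings of such graphs grew out of a conjecture from 1943.

\begin{conjecture}[Hadwiger~\cite{hadwiger}]\label{conj:hadwiger}
If $G$ is $K_t$-minor-free, then $\chi(G)\leq t-1$.
\end{conjecture}

A counterexample was recently announced by OpenAI~\cite{openai-counter}. On the positive side, the density theorem of Kostochka~\cite{kostochka} and Thomason~\cite{thomason} gives $\chi(G)=O(t\sqrt{\log t})$. Norin, Postle and Song~\cite{nps} lowered the exponent of $\log t$ to any constant above $1/4$. Delcourt and Postle~\cite{dp} reached $O(t\log\log t)$ by reducing the problem to graphs of order $O(t\log^4t)$. In September 2026, Lin~\cite{lin} combined their reduction with star contractions to obtain the following bound, which Liu and Luo found independently (see~\cite[Section~1.1]{pw}).

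\begin{theorem}[Lin~\cite{lin}; Liu--Luo]\label{thm:main}
There is an absolute constant $C_{\ref{thm:main}}$ such that
\[
  \chi(G)\leq C_{\ref{thm:main}}\,t\sqrt{\log\log t}
\]
whenever $t\geq3$ is an integer and $G$ is $K_t$-minor-free.
\end{theorem}

Stronger bounds soon followed. Liu and Luo~\cite{liu-luo} obtained $O(t\log\log\log t)$, and Norin and Steiner~\cite{ns} obtained $O(t)$. Linear bounds for list coloring were proved by OpenAI~\cite{openai-list}, by Gu and Xu~\cite{gu-xu} and, with explicit constants, by Postle and Wood~\cite{pw}.

Each of these proofs either quotes the reduction of Delcourt and Postle or rebuilds it. For Theorem~\ref{thm:main}, nearly all of the work lies in that reduction, which is the main result of a 27-page paper. It has three parts: a density increment that produces small highly connected subgraphs, a separability theorem that produces two disjoint subgraphs of nearly full chromatic number, and a recursion on woven graphs.

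Here we prove Theorem~\ref{thm:main} without any of these results. We quote only Menger's theorem and Theorems~\ref{thm:dm}--\ref{thm:link} below, versions of which are also inputs to~\cite{dp}. The saving comes from two observations.

First, a subgraph need not be small to be easy to color. It is enough that it consists of few induced trees, and a dense subgraph of this kind can be found by counting triangles (Lemma~\ref{lem:dense}). The same notion accounts for all the paths that we use.

Second, if each step of a recursion multiplies the order of the minor by $16$, then it can afford to multiply the required chromatic number by $3$. Two disjoint subgraphs of large chromatic number are then obtained simply by dividing the color classes, and two suffice to build many small minors one after another (Lemma~\ref{lem:step}).

Other ingredients are borrowed. Lemma~\ref{lem:small} condenses the star contraction argument of Lin~\cite{lin} and Liu and Luo~\cite{liu-luo}. Assembling a complete minor from smaller ones indexed by pairs of groups follows~\cite{nps}. From~\cite{dp} we take the recursion over scales, the use of doubled paths in Menger's theorem, and the idea of asking whether two highly connected subgraphs overlap. Contracting edges that lie in few triangles goes back to Mader~\cite{mader}. The factor $2$ for contracting induced bipartite subgraphs is standard; compare Steiner~\cite{steiner} and, as we recall it, the argument of~\cite{ns}.

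Section~\ref{sec:prelim} contains the lemmas, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $e$, and $\log^+x:=\log\max\{1,x\}$. We write $v(G)$, $e(G)$ and $\delta(G)$ for the number of vertices, the number of edges and the minimum degree of $G$. We identify a vertex set with the subgraph it induces. The set $N(U)$ consists of the vertices outside $U$ with a neighbor in $U$. An \emph{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last. Any path can be shortened, within its own vertex set, to an induced path with the same ends.

A \emph{$K_a$-model} consists of $a$ disjoint, connected, pairwise adjacent vertex sets, called \emph{branch sets}. It is \emph{rooted} at a set $Z$ of $a$ vertices if each branch set contains one vertex of $Z$.

\begin{theorem}[Duchet--Meyniel~\cite{dm}]\label{thm:dm}
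Every $K_s$-minor-free graph $G$ has an independent set of size at least $v(G)/(2s)$.
\end{theorem}

\begin{theorem}[Kostochka~\cite{kostochka}; Thomason~\cite{thomason}]\label{thm:kt}
There is a constant $C_{\ref{thm:kt}}$ such that, for $s\geq2$, every nonempty $K_s$-minor-free graph has average degree at most $C_{\ref{thm:kt}}s\sqrt{\log s}$.
\end{theorem}

With other constants, the next two theorems go back to Gir\~ao and Narayanan~\cite{gn} and to Bollob\'as and Thomason~\cite{bt}, respectively.

\begin{theorem}[Nguyen~{\cite[Theorem~1.2]{nguyen}}]\label{thm:conn}
Let $k\geq1$ be an integer. Every graph $G$ with $\chi(G)\geq4k$ has a $k$-connected induced subgraph of chromatic number at least $\chi(G)-2k$.
\end{theorem}

\begin{theorem}[Thomas--Wollan~\cite{tw}]\label{thm:link}
If $x_1,y_1,\ldots,x_\ell,y_\ell$ are distinct vertices of a $10\ell$-connected graph, then there are disjoint paths joining $x_i$ to $y_i$ for $1\leq i\leq\ell$.
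\end{theorem}

We begin with small graphs. At the price of one color, star contractions remove a fixed proportion of the vertices.

\begin{lemma}[cf.~\cite{lin,liu-luo}]\label{lem:small}
Let $s,p\geq1$ be integers and put $r:=2s$. Every $K_s$-minor-free graph $G$ on $n\leq r^2$ vertices satisfies
\[
  \chi(G)\leq2rp+\frac rp\log^+\frac nr.
\]
\end{lemma}

\begin{proof}
Take a counterexample with $n$ minimum. Deleting any vertex lowers its chromatic number, so $\delta(G)\geq\chi(G)-1\geq2rp$. Theorem~\ref{thm:dm} gives an independent set $I$ of size $\lceil n/r\rceil\leq r$. For each $c\in I$ in turn, choose an independent set $L_c$ of $p$ neighbors of $c$ not chosen before. This is possible by Theorem~\ref{thm:dm}, as at least $rp$ neighbors are still available. Contract each star $\{c\}\cup L_c$. The resulting minor $G'$ has $n-p|I|$ vertices, so $r\leq v(G')\leq ne^{-p/r}$, and minimality gives $\chi(G')\leq2rp+\frac rp\log\frac nr-1$. Now give each $L_c$ the color of its contracted star and give $I$ one new color. This colors $G$ within the bound, a contradiction.
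\end{proof}

For a reader who grants the reduction of~\cite{dp}, this lemma with $p=\lceil\sqrt{\log\log t}\,\rceil$ already yields Theorem~\ref{thm:main}. Everything that follows takes the place of that reduction.

A \emph{tree family} in $G$ is a family $\mathcal T$ of disjoint vertex sets, each inducing a tree. Its \emph{quotient} $Q$ is the minor obtained by contracting each member and deleting all other vertices. Combining a coloring of $Q$ with a $2$-coloring of each tree shows that
\begin{equation}\label{eq:trees}
  \chi\Bigl(\bigcup\mathcal T\Bigr)\leq2\chi(Q).
\end{equation}
The next lemma finds a tree family whose quotient is small and dense.

\begin{lemma}\label{lem:dense}
Let $h\geq1$ be an integer, and let $G$ be a nonempty graph with $\delta(G)\geq6h$ whose minors all have average degree at most $D$. Then $G$ has a tree family with at most $D$ members whose quotient has at least $h^2/3$ edges.
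\end{lemma}

\begin{proof}
Put $n:=v(G)$ and start with the family of all singletons. As long as possible, merge two members that are joined by exactly one edge of $G$ and have fewer than $h$ common neighbors in the current quotient. The members remain induced trees, and each merger costs the quotient at most $h$ edges. So the final quotient $Q$ satisfies $e(G)-e(Q)\leq hn$.

It follows that $e(Q)\geq2hn$, and that at most $hn$ edges of $Q$ represent more than one edge of $G$. Every other edge of $Q$ lies in at least $h$ triangles, so $Q$ has at least $h^2n/3$ triangles. Order $V(Q)$ so that each vertex has at most $D$ later neighbors. Some vertex comes first in at least $h^2/3$ triangles, and its later neighbors form the required family.
\end{proof}

To attach a model to prescribed roots we use a classical lemma of Robertson and Seymour~\cite{rs}; see also~\cite{kawarabayashi,grid}. Its formulations vary, so we include the standard proof.

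\begin{lemma}[Robertson--Seymour~\cite{rs}]\label{lem:rs}
Let $Z$ be a set of $a$ vertices of $G$, and fix a $K_{2a}$-model in the graph obtained from $G$ by making $Z$ a clique. Call $U\subseteq V(G)\setminus Z$ \emph{deep} if it contains a branch set. If $|N(U)|\geq a$ for all deep $U$, then $G$ has a $K_a$-model rooted at $Z$.
\end{lemma}

\begin{proof}
We use induction on $v(G)$. By hypothesis, no set of fewer than $a$ vertices outside a branch set separates that branch set from $Z$.

Suppose that $|N(U)|=a$ for some deep $U\neq V(G)\setminus Z$. Menger's theorem gives $a$ disjoint $Z$--$N(U)$ paths in $G-U$. Every branch set meets the smaller graph $U\cup N(U)$, and the intersections form a $K_{2a}$-model once $N(U)$ is made a clique. Its deep sets are deep in $G$ and have the same neighborhoods there. Induction gives a $K_a$-model rooted at $N(U)$, which we extend along the paths.

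Otherwise $|N(U)|>a$ for all deep $U\neq V(G)\setminus Z$. Contracting an edge then preserves the hypotheses, unless the edge lies inside $Z$ or joins two different branch sets. So we may assume that every edge is of one of these two kinds. The branch sets that avoid $Z$ are now single vertices, and they form a clique $K$ with $|K|\geq a$. Menger's theorem gives $a$ disjoint $Z$--$K$ paths, and these form the rooted model.
\end{proof}

Call a vertex set \emph{$q$-simple} if it is the union of the members of two tree families that have at most $q$ members in total. The two families may overlap each other. A disjoint union of a $q$-simple set and a $q'$-simple set is $(q+q')$-simple. A \emph{$q$-frame for $Z$} is a $q$-simple set that contains a $K_{|Z|}$-model rooted at $Z$.

For disjoint vertex sets $R$ and $B$, a \emph{double fan} from $R$ to $B$ consists of $2|R|$ induced $R$--$B$ paths, two from each vertex of $R$, that are disjoint outside $R$. It exists whenever the graph is $2|R|$-connected and $|B|\geq2|R|$: duplicate each vertex of $R$ and apply Menger's theorem. Its vertex set can be partitioned into $2|R|$ induced paths.

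\begin{lemma}\label{lem:frame}
Let $Z$ be a set of $a$ vertices in a $2a$-connected graph $H$. If $H-Z$ has a tree family with at most $q$ members whose quotient has a $K_{2a}$ minor, then $H$ contains a $(q+2a)$-frame for $Z$.
\end{lemma}

\begin{proof}
The union of the trees contains a $K_{2a}$-model $M_1,\ldots,M_{2a}$. Choose a vertex in each $M_i$ and take a double fan from $Z$ to these $2a$ vertices, with $P_i$ ending in $M_i$. The trees and the fan together form a $(q+2a)$-simple set $W$, to which we apply Lemma~\ref{lem:rs}. If $U$ is deep in $W$, then each connected set $M_i\cup P_i$ meets both $Z$ and $U\cup N(U)$, and hence meets $N(U)$. No vertex lies in more than two of these $2a$ sets, so $|N(U)|\geq a$.
\end{proof}

Our last lemma builds one new model, and connects both it and a given set $R$ to an unused highly connected subgraph, with little loss of chromatic number.

\begin{lemma}\label{lem:step}
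Let $b,k,F$ be positive integers with $F\geq2k$, and let $q>0$. Let $H$ be a $k$-connected graph with $\chi(H)\geq2F+10k$, and let $R\subseteq V(H)$ satisfy $|R|+b\leq k/4$. Suppose that
\begin{enumerate}
\item[(i)] every $k$-connected induced subgraph $A$ of $H$ with $\chi(A)\geq F$ contains a $q$-frame for each set of $b$ of its vertices, and
\item[(ii)] every $q$-simple set in $H-R$ is $k$-colorable.
\end{enumerate}
Then $H-R$ has a $k$-connected induced subgraph $B$ with $\chi(B)\geq\chi(H)-4k$ such that
\begin{enumerate}
\item[$(*)$] $H-R-B$ contains a $q$-frame $W$ for some set $S$ of $b$ vertices, and $H$ has $|R|+b$ disjoint induced $(R\cup S)$--$B$ paths that avoid $W\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $(*)$ holds for every $k$-connected induced subgraph $B$ of $H-R$ with
\begin{equation}\label{eq:room}
  \chi(H-B)\geq F+3k.
\end{equation}
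Take a double fan from $R$ to $B$. Its vertex set has chromatic number at most $4|R|\leq k$, so Theorem~\ref{thm:conn} gives a $k$-connected induced subgraph $A$ with $\chi(A)\geq F$ that avoids both $B$ and the fan. Take $2b$ disjoint $A$--$B$ paths in the $2b$-connected graph $H-R$. Pair up their first vertices, and add a new vertex adjacent to each pair. Let $J$ be the graph formed by the fan, these paths and the new edges, and call the new vertices and the vertices of $R$ \emph{sources}.

We have $2(|R|+b)$ paths in $J$ from the sources to $B$, with no vertex on more than two of them. By Menger's theorem, $J$ has $|R|+b$ disjoint paths to $B$, one from each source. A vertex of $A$ that lies in $J$ has degree two in $J$ and is adjacent to a new vertex. It can therefore occur on these paths only directly after a new vertex. Delete the new vertices and shorten the paths to induced ones. They now meet $A$ only in a set $S$ of $b$ first vertices, and (i) provides a $q$-frame $W\subseteq A$ for $S$. This proves $(*)$.

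Now divide the classes of an optimal coloring of $H-R$ into two parts, of chromatic numbers $F+6k$ and at least $F+3k$. By Theorem~\ref{thm:conn}, the first part contains a $k$-connected induced subgraph $B_1$ with $\chi(B_1)\geq F+4k$. The second part shows that $B_1$ satisfies~\eqref{eq:room}, and hence $(*)$. Let $X$ be the vertex set of the corresponding frame and paths. Then $R\subseteq X$, and $\chi(X)\leq k+2(|R|+b)\leq2k$ by (ii). So $H-X$ has a $k$-connected induced subgraph $B_2$ with $\chi(B_2)\geq\chi(H)-4k$.

If $|B_1\cap B_2|\geq k$, then $B:=B_1\cup B_2$ is $k$-connected and satisfies $(*)$ with the same frame and paths. Otherwise $\chi(H-B_2)\geq\chi(B_1)-k\geq F+3k$, so $B:=B_2$ satisfies~\eqref{eq:room}, and hence $(*)$.
\end{proof}

\section{Proof of main result}\label{sec:main}

We construct frames for larger and larger sets of roots. At each scale, either a small tree family contains a large complete minor, and Lemma~\ref{lem:frame} gives a frame at once, or the frames of the previous scale need few colors. In the second case we collect $\binom{32}{2}=496$ of them by Lemma~\ref{lem:step} and link them together.

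\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\log\log3>0$, we may round $t$ up and assume that it is a sufficiently large power of $16$; this affects only $C_{\ref{thm:main}}$. Let $G$ be $K_t$-minor-free. Put $p:=\lceil\sqrt{\log\log t}\,\rceil$ and $j:=\lceil2\log\log t\rceil$, and for $0\leq i\leq j$ put
\[
  a_i:=\frac{t}{16^{j-i}},\qquad
  k_i:=3^i\left\lceil\frac{400pt}{3^j}\right\rceil,\qquad
  q_i:=500^i\,t\log t.
\]
Note that $2\log500<13$ and $2\log(16/9)>1.1$. As $t$ is large, each $a_i$ is an even integer, and
\begin{equation}\label{eq:param}
  k_i\geq400pa_i,\qquad
  q_i\leq a_i(\log t)^{14}\leq a_i^2,\qquad
  (16/9)^j\geq(\log t)^{1.1}.
\end{equation}

\begin{claim}
Let $0\leq i\leq j$, and let $H$ be a $k_i$-connected induced subgraph of $G$ with $\chi(H)\geq6000k_i$. Then $H$ contains a $q_i$-frame for every set $Z$ of $a_i$ of its vertices.
\end{claim}

Since $a_j=t$ and $G$ has no $K_t$-model, the claim and Theorem~\ref{thm:conn} give
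\[
  \chi(G)<6002k_j=O\bigl(t\sqrt{\log\log t}\bigr).
\]
It remains to prove the claim, which we do by induction on $i$. Write $a:=a_i$ and $k:=k_i$.

Let $i=0$. Apply Lemma~\ref{lem:dense} to $H-Z$ with $h:=\lfloor k/7\rfloor\geq t/3^j$ and $D:=C_{\ref{thm:kt}}t\sqrt{\log t}$. We obtain a tree family with at most $D\leq q_0-2a$ members. By~\eqref{eq:param}, its quotient has average degree at least
\[
  \frac{2h^2}{3D}\geq\frac{2a\,(16/9)^j}{3C_{\ref{thm:kt}}\sqrt{\log t}}
  >C_{\ref{thm:kt}}\cdot2a\sqrt{\log(2a)}.
\]
The quotient therefore has a $K_{2a}$ minor, and Lemma~\ref{lem:frame} gives the frame.

Now let $i\geq1$. By Lemma~\ref{lem:frame}, we may assume that every tree family in $H-Z$ with at most $q_{i-1}$ members has a $K_{2a}$-minor-free quotient. By~\eqref{eq:param} and Lemma~\ref{lem:small} with $r=4a$, such a quotient has chromatic number at most $2rp+14rp=64ap$. By~\eqref{eq:trees}, every $q_{i-1}$-simple set in $H-Z$ then has chromatic number at most $256ap\leq k$.

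Starting from $H_0:=H$ and $R_0:=Z$, apply Lemma~\ref{lem:step} $m:=496$ times with
\[
  b:=a/16,\qquad q:=q_{i-1},\qquad F:=2000k=6000k_{i-1}.
\]
The $\ell$th application, to $H_{\ell-1}$ and $R_{\ell-1}$, gives a $k$-connected subgraph $H_\ell\subseteq H_{\ell-1}-R_{\ell-1}$, a $q$-frame $W_\ell$ for a set $S_\ell$, and paths from $R_{\ell-1}\cup S_\ell$ to $H_\ell$. Let $R_\ell$ be the set of last vertices of these paths. Each time, (i) holds by induction and (ii) by the previous paragraph. The remaining hypotheses hold because, for $\ell\leq m$,
\[
  |R_\ell|=a+\ell b\leq32a\leq k/4
  \qquad\text{and}\qquad
  \chi(H_\ell)\geq(6000-4m)k\geq2F+10k.
\]
The sets $Z,W_1,\ldots,W_m,H_m$ are pairwise disjoint. By concatenation we obtain disjoint paths from all vertices of $Z\cup S_1\cup\cdots\cup S_m$ to $R_m$, with no internal vertex in any of these sets.

Divide $Z$ into $32$ groups of size $b/2$, and match the $m$ pairs of groups with $W_1,\ldots,W_m$. Label the $b$ branch sets of the rooted model in $W_\ell$ bijectively by the vertices of its two groups, and label each $z\in Z$ by itself. Give each concatenated path the label of its first vertex. Order the $32$ vertices of $R_m$ with any given label cyclically, and choose distinct neighbors $x'\in H_m\setminus R_m$ of the vertices $x\in R_m$. Since $k\geq320a=10|R_m|$, this choice is possible, and Theorem~\ref{thm:link} gives disjoint induced paths in $H_m$ joining each $x'$ to the successor of $x$. Give such a path the label of $x$.

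The vertices with label $z$ now form a connected set containing $z$. These sets are disjoint, and they are pairwise adjacent because any two labels occur together in some $W_\ell$. Thus they form a $K_a$-model rooted at $Z$.

Finally, let $W$ be the union of $W_1,\ldots,W_m$ and all the paths. Apart from the frames and the $a$ vertices of $Z$, it consists of at most $32a$ induced paths from each application of Lemma~\ref{lem:step} and $32a$ induced paths in $H_m$. These pieces become disjoint when we remove from each path the end that was already present. Since $mq+32a(m+2)\leq500q=q_i$, the set $W$ is a $q_i$-frame for $Z$. This proves the claim and the theorem.
\end{proof}

\medskip
\noindent\textbf{Statement of AI Use.}
The argument and the text of this paper were produced by Claude, an AI model.

\end{document}
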